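\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{remark}{section}
\newcommand{\Nb}{\mathbb N}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Ts}{\mathcal T}
\newcommand{\Fs}{\mathcal F}
\newcommand{\dd}{{\rm d}}
\newcommand{\tn}{\bar\nu}

\begin{document}
\title[Kimura's formula for arbitrary $\Lambda$-Wright--Fisher models]{Kimura's formula and the stationary block counting process for arbitrary $\Lambda$-Wright--Fisher models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $\Lambda$-Wright--Fisher model with mutation and selection, the fixation probability and the type of the common ancestor are governed by the stationary distribution of a block counting process. This distribution has been computed for only a few measures $\Lambda$. We show that, for every $\Lambda$ and whenever it exists, it is a mixture of zero-truncated Poisson laws. In particular, the fixation probability in every $\Lambda$-model is Kimura's formula averaged over a random effective population size. The mixing law is characterised by a Volterra equation, which we solve for all $\Lambda$ as a limit of explicit series in independent random variables. The solution simplifies for two large classes of models, which contain all $\beta(2-\alpha,\alpha)$-models with $\alpha\neq1$ and the Eldon--Wakeley model, and it has a closed form for two further families. As an application we prove that, among all $\Lambda$-models with a given pair coalescence rate, the Wright--Fisher diffusion gives a rare beneficial type the smallest chance of fixation, at every strength of selection.

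\vspace{2mm}
\noindent Keywords: $\Lambda$-coalescent; ancestral selection graph; fixation probability; common ancestor; mixed Poisson distribution.

\vspace{2mm}
\noindent 2020 Mathematics Subject Classification: Primary 60J90; 92D15. Secondary 45D05; 60J27.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}
When no individual leaves a macroscopic number of offspring, the type frequencies in a large population follow the Wright--Fisher diffusion, and the neutral genealogy is Kingman's coalescent \cite{Ki82}. Large families lead instead to the $\Lambda$-coalescents \cite{DK99,Pit99,Sa99}, indexed by a finite measure $\Lambda$ on $[0,1]$, and to frequency processes with jumps \cite{BLG03}. The examples most used in applications are the $\beta(2-\alpha,\alpha)$-coalescents \cite{Sch03} and the Eldon--Wakeley model \cite{EW06}, in which $\Lambda$ is a point mass. Adding two types, genic selection and mutation gives the $\Lambda$-Wright--Fisher model \cite{EGT10,BLW16}.

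A basic question about selection is how likely the fit type is to take over. For the diffusion with pair coalescence rate $m_0$, selection parameter $\sigma$ and initial frequency $x$, the answer is Kimura's formula \cite{Ki62}
\begin{equation}\label{kimura}
K_\lambda(x):=\frac{1-e^{-\lambda x}}{1-e^{-\lambda}},
\end{equation}
evaluated at $\lambda=2\sigma/m_0$. Its genealogical counterpart is that the stationary number of lines in the ancestral selection graph (ASG) of Krone and Neuhauser \cite{KN97} is Poisson, conditioned to be positive \cite{Ma09,PP13}. With mutation one asks instead for the type of the common ancestor \cite{Fe02,Ta07}. This is read off from the pruned lookdown ASG, constructed in \cite{LKBW15} for the diffusion and in \cite{BLW16} for general $\Lambda$. Both questions come down to the stationary distribution of the block counting process of that graph, which solves an infinite linear system, the Fearnhead-type recursion.

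For general $\Lambda$ the qualitative picture is known. Without mutation, fixation is certain exactly when $\sigma$ is at least an explicit threshold \cite{DEP11,DEP12,Fo13,G14}. Much less is known about the value of the fixation probability below that threshold. Griffiths \cite{G14} proposed a computational solution by a series of recursively defined polynomials (see also \cite{GKP}). For models with dust, Cordero, Hummel and V\'echambre \cite{CHV} represent it through a Siegmund dual process. Asymptotics under moderately strong selection are obtained in \cite{BBDP}. The work closest to ours is that of Cordero and M\"ohle \cite{CM}. They turn the recursion into an integro-differential equation and solve it for the Kingman and star-shaped models (for the latter see also \cite{GM}). They also characterise the measures with a geometric solution, among them the Bolthausen--Sznitman model, and reduce the $\beta(3,1)$-model to an ordinary differential equation. Each of these cases rests on a special feature of $\Lambda$.

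In this paper we treat all $\Lambda$ and all mutation rates at once. We prove that the stationary number of blocks is always a zero-truncated Poisson variable with a random parameter $\xi$. The fixation probability, and more generally the probability that the common ancestor is fit, therefore equals
$$h(x)=E[K_\xi(x)].$$
We identify the law of $\xi$ by means of a chain $Y_{k+1}=(1-W_k)Y_k+W_kU_k$, where $Y_0$ is uniform on $[0,1]$ and the pairs $(W_k,U_k)$ are independent with explicit laws that do not involve $\sigma$. For example, in the $\beta(2-\alpha,\alpha)$-model with $1<\alpha<2$ and no mutation, $U_k$ is uniform, $W_k$ is an independent $\beta(2-\alpha,\alpha+1+k)$ variable, and
\begin{equation}\label{betaformula}
h(x)=\lim_{N\to\infty}\frac{E[e^{-\sigma Y_N/G_N};\,Y_0\le x]}{E[e^{-\sigma Y_N/G_N}]},\qquad G_N=\frac{\Gamma(\alpha+1+N)}{\Gamma(\alpha+1)\,(N+2)!}.
\end{equation}
Our general solution also contains a limit, and we do not claim that it reduces to classical special functions.

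Two ideas are borrowed. Griffiths \cite{G14} wrote the neutral generator as an average of second derivatives at a randomly contracted point. Iterating random affine maps is a familiar tool for functional differential equations (see Derfel \cite{De89}). What we add is that the mutation terms of the recursion have the same form as Griffiths' term, and that the resulting operator maps Poisson laws to positive mixtures of Poisson laws.

The remaining sections are arranged as follows. Section \ref{s2} recalls the model and proves a stability property of the recursion. Section \ref{s3} contains the main theorem. The solution is simplified in Section \ref{s4} for models with frequent small mergers and in Section \ref{s5} for models with dust. Section \ref{s6} gives two families with closed-form solutions. In Section \ref{s7} we prove the extremal property of the Wright--Fisher diffusion and determine the moments of the stationary type frequency.

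\section{Preliminaries: the Fearnhead-type recursion}\label{s2}
\subsection{The model and its block counting process}
Fix a finite measure $\Lambda$ on $[0,1]$, a selection parameter $\sigma>0$ and mutation rates $\theta_0,\theta_1\ge0$. Set $\theta:=\theta_0+\theta_1$, $|\Lambda|:=\Lambda([0,1])$, $m_0:=\Lambda(\{0\})$ and
$$\tn(z):=\int_{(z,1]}y^{-2}\Lambda(\dd y),\qquad z\in(0,1).$$
The frequency $X$ of the fit type $0$ has the generator
\begin{align*}
A_XF(x):={}&\int_{(0,1]}\big[xF(x+z(1-x))+(1-x)F(x-zx)-F(x)\big]\frac{\Lambda(\dd z)}{z^2}\\
&+\frac{m_0}{2}x(1-x)F''(x)+\big[\sigma x(1-x)+\theta_0(1-x)-\theta_1x\big]F'(x),\qquad F\in C^2([0,1]).
\end{align*}
The block counting process $L$ of the pruned lookdown ASG is the Markov chain on $\Nb:=\{1,2,\ldots\}$ that jumps from $k$
\begin{itemize}
\item to $k+1$ at rate $k\sigma$,
\item to $k-j+1$ at rate $\varrho_{k,j}:=\binom kj\int_{[0,1]}y^{j-2}(1-y)^{k-j}\Lambda(\dd y)$, for $2\le j\le k$,
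\item in addition, to $k-1$ at rate $(k-1)\theta_1$ and to each state $\ell<k$ at rate $\theta_0$.
\end{itemize}
Let $\sigma_\Lambda:=-\int_{[0,1]}\log(1-y)\,y^{-2}\Lambda(\dd y)$, which is infinite if $\Lambda$ has an atom at $0$ or $1$. Put $\sigma_*:=\sigma_\Lambda+\theta_1$ if $\theta_0=0$ and $\sigma_*:=\infty$ if $\theta_0>0$. By \cite[Lemma~2.1]{CM}, $L$ is positive recurrent if $\sigma<\sigma_*$. \emph{We assume $\sigma<\sigma_*$ throughout.} Remark \ref{sharp} shows that nothing is lost.

Let $p=(p_n)_{n\in\Nb}$ be the stationary distribution, let $L_\infty$ have law $p$, and define
$$h(x):=\sum_{n=1}^\infty p_n\big(1-(1-x)^n\big),\qquad x\in[0,1].$$
Given $X_0=x$, this is the limit, as $t\to\infty$, of the probability that an individual sampled at time $t$ has a fit ancestor at time $0$ (see \cite[Thm.~2.4]{BLW16} and \cite[Remark~2.4]{CM}). For $\theta=0$ it is the fixation probability $P_x(\lim_t X_t=1)$.

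For $k>n$ let $nC(n,k)$ be the total rate of the jumps from $k$ into $\{1,\ldots,n\}$, and set $C(n,k):=0$ for $k\le n$. A merger leads into this set if at most $n-1$ of the $k$ blocks stay out of it. If each block takes part with probability $z$, this has probability $P({\rm Bin}(k,1-z)\le n-1)$. That quantity decreases in $k$, vanishes at $z=0$ and has derivative $n\binom kn z^{k-n}(1-z)^{n-1}$. Hence
\begin{equation}\label{defC}
C(n,k)=\binom kn\int_0^1\tn(z)z^{k-n}(1-z)^{n-1}\dd z+\theta_0+\Big(\theta_1+\frac{m_0k}{2}\Big)1_{\{k=n+1\}},\qquad k>n,
\end{equation}
and $k\mapsto C(n,k)$ is non-increasing on $\{k>n\}$. In particular, each row of $C$ is bounded. We write $(Cq)_n:=\sum_kC(n,k)q_k$. Balancing the flows into and out of $\{1,\ldots,n\}$ gives the Fearnhead-type recursion in the form
\begin{equation}\label{rec}
Cp=\sigma p.
\end{equation}

\begin{remark}\label{sharp}
The column sums of $C$ are $b_1=0$ and
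\begin{equation}\label{colsum}
b_k=\int_0^1\tn(z)\,\frac{1-z^k-(1-z)^k}{1-z}\,\dd z+(k-1)\theta_0+\theta_1+\frac{m_0k}2,\qquad k\ge2,
\end{equation}
and they increase to $\sigma_*$. If $L$ is positive recurrent, summing \eqref{rec} gives $\sigma=\sum_kb_kp_k$. Since $p_1>0$, this forces $\sigma<\sigma_*$.
\end{remark}

\subsection{Stability of the recursion}
We shall obtain $p$ as a limit of approximate solutions of \eqref{rec}.
\begin{lemma}\label{stab}
The vector $p$ is the only probability vector solving \eqref{rec}. Moreover, let $q^1,q^2,\ldots$ be strictly positive probability vectors such that
\begin{enumerate}
\item $Cq^i\le\sigma'q^i$ for all $i$ and some $\sigma'<\sigma_*$,
\item $(Cq^i)_n/q^i_n\to\sigma$ as $i\to\infty$, for every $n\in\Nb$.
\end{enumerate}
Then $q^i\to p$ in $\ell^1$.
\end{lemma}
\begin{proof}
Let $q$ be a probability vector with $(Cq)_n=s(n)q_n$ for all $n$, where $s$ is positive and bounded. Let $L^s$ be the chain obtained from $L$ by replacing the birth rate $k\sigma$ with $ks(k)$. It is irreducible, and it is non-explosive by comparison with a Yule process. Subtracting the equations $ns(n)q_n=n(Cq)_n$ at consecutive indices gives the balance equations of $L^s$. Hence $q$ is the unique stationary distribution of $L^s$ (see \cite[Sect.~3.5]{No97}). Taking $s\equiv\sigma$ proves the first claim.

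Now suppose that $s\le\sigma'$. We drive $L^s$ and $L^{\sigma'}$ by the same two independent unit-rate Poisson processes on $\Rb_+^2$. At a point $(t,v)$ of the first, a chain in state $k$ moves to $k+1$ if $v$ is at most its birth rate. At a point $(t,v)$ of the second, it moves to the smallest $n<k$ with $v\le nC(n,k)$, if there is one. The first kind of move preserves the order $L^s\le L^{\sigma'}$ because births have size one. The second preserves it because $C(n,k)$ is non-increasing in $k>n$. Start both chains in the same state, drawn from $q$, and let time tend to infinity. This shows that $q$ is stochastically dominated by the stationary distribution of $L^{\sigma'}$.

By (1), the sequence $(q^i)$ is therefore tight, hence relatively compact in $\ell^1$. The rows of $C$ are bounded, so by (2) every limit point solves \eqref{rec} and equals $p$.
\end{proof}

\section{Mixed Poisson law in the $\Lambda$-model}\label{s3}
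For $\lambda>0$ we write
$$\pi_n(\lambda):=e^{-\lambda}\frac{\lambda^n}{n!}\quad\text{and}\quad\hat\pi_n(\lambda):=\frac{\pi_n(\lambda)}{1-e^{-\lambda}},\qquad n\in\Nb,$$
so that $\hat\pi(\lambda)$ is the zero-truncated Poisson law. We extend it continuously by $\hat\pi(0):=\delta_1$. Note that $\sum_n\hat\pi_n(\lambda)(1-(1-x)^n)=K_\lambda(x)$.

Reproduction and mutation are encoded in the measure
\begin{equation}\label{omega}
\omega(\dd z,\dd u):=\Big(\frac{m_0}2\,\delta_0(\dd z)+z\,\tn(z)\,\dd z\Big)\dd u+(1-z)\,\dd z\,\big(\theta_0\delta_0+\theta_1\delta_1\big)(\dd u)
\end{equation}
on $[0,1)\times[0,1]$. Set
$$G_k:=\int(1-z)^k\,\omega(\dd z,\dd u)\quad\text{and}\quad Q_N:=G_0G_1\cdots G_{N-1},\qquad k,N\ge0,$$
with $Q_0=1$. Then $G_0=(|\Lambda|+\theta)/2$, all $G_k$ are positive, and $G_k\downarrow m_0/2$. Let $Y_0$ and $(W_k,U_k)$, $k\ge0$, be independent, where $Y_0$ is uniform on $[0,1]$ and $(W_k,U_k)$ has law $G_k^{-1}(1-z)^k\omega(\dd z,\dd u)$. Define
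$$Y_{k+1}:=(1-W_k)Y_k+W_kU_k\quad\text{and}\quad A_N:=\prod_{k<N}(1-W_k)\in(0,1].$$
Thus $Y_N=A_NY_0+B_N\in[0,1]$, where $B_N\ge0$ and $(A_N,B_N)$ is independent of $Y_0$.

Let $r_*:=2\sigma/m_0\in(0,\infty]$. For $0<r<r_*$ and uniformly bounded random variables $Z_0,Z_1,\ldots$ put
$$\langle Z_N\rangle_r:=\frac{\sum_{N\ge0}(r/\sigma)^NQ_N\,E[e^{-rY_N}Z_N]}{\sum_{N\ge0}(r/\sigma)^NQ_N\,E[e^{-rY_N}]}.$$
Both series converge, since $\lim_N rG_N/\sigma<1$. Finally, define the kernel
\begin{equation}\label{kappa}
\kappa(\lambda,s):=\theta_0+\theta_1e^{-(\lambda-s)}+\frac{1-e^{-(\lambda-s)}}{s}\;\tn\Big(1-\frac s\lambda\Big),\qquad 0<s<\lambda.
\end{equation}
We can now state the main result of the paper.

\begin{theorem}\label{main}
Let $\Lambda$, $\sigma$, $\theta_0$ and $\theta_1$ be any parameters for which the block counting process is positive recurrent.
\begin{itemize}
\item[(i)] There is a random variable $\xi$ with values in $(0,\infty)$, unique in law, such that
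$$p_n=E[\hat\pi_n(\xi)],\quad n\in\Nb,\qquad\text{and}\qquad h(x)=E\left[\frac{1-e^{-\xi x}}{1-e^{-\xi}}\right],\quad x\in[0,1].$$
\item[(ii)] For every bounded continuous $\varphi$ on $[0,\infty)$, and uniformly in $x\in[0,1]$,
\begin{equation}\label{general}
E[\varphi(\xi)]=\lim_{r\uparrow r_*}\big\langle\varphi(rA_N)\big\rangle_r\qquad\text{and}\qquad h(x)=\lim_{r\uparrow r_*}\big\langle1_{\{Y_0\le x\}}\big\rangle_r.
\end{equation}
In particular, $\xi\le r_*$ almost surely, and the choice $\varphi=\hat\pi_n$ gives $p_n$.
\item[(iii)] The measure $M(\dd\lambda):=P(\xi\in\dd\lambda)/(1-e^{-\lambda})$ is the unique measure on $(0,\infty)$ that satisfies $\int(1-e^{-\lambda})M(\dd\lambda)=1$ and
\begin{equation}\label{volterra}
\sigma M(\dd s)=\frac{m_0s}{2}\,M(\dd s)+\Big(\int_{(s,\infty)}\kappa(\lambda,s)\,M(\dd\lambda)\Big)\dd s.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
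For $\Lambda=m_0\delta_0$ and $\theta=0$ the kernel vanishes, so that $\xi=2\sigma/m_0$ and we recover \eqref{kimura}. In general $\xi/(2\sigma)$ plays the role of a random effective population size, whose law depends on $\sigma$. For $\Lambda=0$, Eq.~\eqref{volterra} is solved by a multiple of $e^{-t\lambda}\dd\lambda$, where $\sigma=\theta_0/t+\theta_1/(1+t)$. This gives the known geometric law of the Crow--Kimura model (see \cite[Sect.~3]{CM}).
\end{remark}

The proof rests on the fact that all powers of $C$ can be evaluated on Poisson vectors.

\begin{lemma}\label{key}
For all $r>0$, $N\ge0$ and $n\in\Nb$,
\begin{equation}\label{power}
\big(C^N\pi(r)\big)_n=\frac{r^{N+n}Q_N}{n!}\,E\big[A_N^{\,n-1}e^{-r(A_N+B_N)}\big]=r^{N+1}Q_N\,E\big[e^{-rY_N}\hat\pi_n(rA_N)\big].
\end{equation}
Moreover,
\begin{equation}\label{onestep}
C\pi(\lambda)=\frac{m_0\lambda}2\,\pi(\lambda)+\int_0^\lambda\kappa(\lambda,s)\,\pi(s)\,\dd s,\qquad\lambda>0.
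\end{equation}
\end{lemma}
\begin{proof}
For a non-negative vector $q$ and a differentiable function $f$ set
$$f_q(x):=\sum_{n=1}^\infty nq_n(1-x)^{n-1}\quad\text{and}\quad\Ts f(x):=-\int f'\big((1-z)x+zu\big)\,\omega(\dd z,\dd u).$$
We first show that, for summable $q\ge0$,
\begin{equation}\label{inter}
f_{Cq}=\Ts f_q\quad\text{on }(0,1].
\end{equation}
By Tonelli's theorem it suffices to take $q=\delta_k$. For $k=1$ both sides vanish. For $k\ge2$ and $y:=1-x$,
$$\Ts f_{\delta_k}(x)=k(k-1)\int\big((1-z)y+z(1-u)\big)^{k-2}\omega(\dd z,\dd u).$$
The parts of $\omega$ carrying $m_0$ and $\theta_1$ contribute $(k-1)(m_0k/2+\theta_1)\,y^{k-2}$. The part carrying $\theta_0$ contributes
$$\theta_0\,k(k-1)\sum_{n=1}^{k-1}\binom{k-2}{n-1}y^{n-1}\int_0^1(1-z)^nz^{k-1-n}\dd z=\theta_0\sum_{n=1}^{k-1}ny^{n-1}.$$
After integration over $u$, the remaining part contributes
$$k\int_0^1\tn(z)\Big[\big((1-z)y+z\big)^{k-1}-\big((1-z)y\big)^{k-1}\Big]\dd z=\sum_{n=1}^{k-1}ny^{n-1}\binom kn\int_0^1\tn(z)z^{k-n}(1-z)^{n-1}\dd z.$$
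By \eqref{defC}, the sum of the three contributions is $\sum_nnC(n,k)y^{n-1}$. This proves \eqref{inter}.

If $f$ is smooth on $[0,1]$, differentiating $k$ times under the integral gives
$$(\Ts f)^{(k)}(x)=-G_k\,E\big[f^{(k+1)}\big((1-W_k)x+W_kU_k\big)\big].$$
Applying this with $k=0,1,\ldots,N-1$ to $\Ts^{N-1}f,\ldots,\Ts f,f$ in turn, we obtain
$$\Ts^Nf(x)=(-1)^NQ_N\,E\big[f^{(N)}(A_Nx+B_N)\big].$$
Since $f_{\pi(r)}(x)=re^{-rx}$, induction on $N$ with \eqref{inter} yields
$$f_{C^N\pi(r)}(x)=r^{N+1}Q_N\,E\big[e^{-r(A_Nx+B_N)}\big].$$
At each step the right-hand side is bounded, so $C^N\pi(r)$ is summable and \eqref{inter} applies again. Comparing the coefficients of $(1-x)^{n-1}$ gives the first equality in \eqref{power}. The second follows from
$$E\big[e^{-rY_N}\mid A_N,B_N\big]=e^{-rB_N}\,\frac{1-e^{-rA_N}}{rA_N}.$$
Finally, integrating over $u$ and substituting $s=\lambda(1-z)$, we get
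$$\Ts f_{\pi(\lambda)}(x)=\lambda^2\int e^{-\lambda zu}e^{-\lambda(1-z)x}\,\omega(\dd z,\dd u)=\frac{m_0\lambda}2\,\lambda e^{-\lambda x}+\int_0^\lambda\kappa(\lambda,s)\,se^{-sx}\,\dd s,$$
which is \eqref{onestep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1: approximate solutions.} For $0<r<r_*$ put
$$v(r):=\sum_{N\ge0}\sigma^{-N}C^N\pi(r).$$
By \eqref{power} this vector is strictly positive and summable. Its normalisation is the probability vector $q^r_n=\langle\hat\pi_n(rA_N)\rangle_r$. We have $Cv(r)=\sigma(v(r)-\pi(r))$, that is,
$$\frac{(Cq^r)_n}{q_n^r}=\sigma\Big(1-\frac{\pi_n(r)}{v_n(r)}\Big)\le\sigma.$$
By \eqref{defC}, $C(n,n+1)=(n+1)G_{n-1}$. Keeping only these entries of $C$, we find
$$\frac{v_n(r)}{\pi_n(r)}\ge\sum_{N\ge0}\Big(\frac r\sigma\Big)^NG_{n-1}G_n\cdots G_{n+N-2}.$$
The right-hand side tends to infinity as $r\uparrow r_*$. If $m_0=0$, the term $N=1$ already does so. If $m_0>0$, the sum is at least $\sum_N(r/r_*)^N$. Lemma \ref{stab} now shows that $q^r\to p$ in $\ell^1$.

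Given $(A_N,B_N)$, the conditional mean of $e^{-rY_N}1_{\{Y_0\le x\}}$ is $K_{rA_N}(x)$ times that of $e^{-rY_N}$. Hence
$$\big\langle1_{\{Y_0\le x\}}\big\rangle_r=\big\langle K_{rA_N}(x)\big\rangle_r=\sum_nq_n^r\big(1-(1-x)^n\big),$$
and the second formula in \eqref{general} follows, uniformly in $x$.

{\bf Step 2: the mixing law.} We have $q^r=\int\hat\pi(\lambda)\mu_r(\dd\lambda)$, where $\mu_r(\cdot):=\langle1_{\{rA_N\in\,\cdot\}}\rangle_r$ is a probability measure on $(0,r]$. For fixed $m$, $\sum_{n>m}\hat\pi_n(\lambda)\to1$ as $\lambda\to\infty$. Along any sequence $r\uparrow r_*$, tightness of $q^r$ therefore implies tightness of $\mu_r$ on $[0,\infty)$. Every limit point $\mu$ satisfies $p=\int\hat\pi(\lambda)\mu(\dd\lambda)$. Write $a:=\mu(\{0\})$ and $M(\dd\lambda):=\mu(\dd\lambda)/(1-e^{-\lambda})$ on $(0,\infty)$. Then
\begin{equation}\label{laplace}
p=a\delta_1+\int\pi(\lambda)M(\dd\lambda)\quad\text{and}\quad f_p(x)=a+\int\lambda e^{-\lambda x}M(\dd\lambda)<\infty,\quad x\in(0,1].
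\end{equation}
A measure is determined by its Laplace transform on an interval where the latter is finite. Thus $\mu$ is determined by $p$, and $\mu_r\to\mu$ weakly.

{\bf Step 3: the Volterra equation.} Denote the right-hand side of \eqref{volterra} by $M'(\dd s)$. Since $C\delta_1=0$, Eq.~\eqref{onestep} and Tonelli's theorem give $Cp=\int\pi(s)M'(\dd s)$. By \eqref{rec} and \eqref{laplace},
$$\int_{(0,\infty)} se^{-sx}M'(\dd s)=\sigma a+\sigma\int_{(0,\infty)}se^{-sx}M(\dd s),\qquad x\in(0,1].$$
Uniqueness of Laplace transforms yields $a=0$ and $M'=\sigma M$. Taking $\xi$ with law $\mu$ proves (i), (ii) and Eq.~\eqref{volterra}.

Conversely, let $M$ be any normalised solution of \eqref{volterra}. By \eqref{onestep}, the probability vector $\int\pi(\lambda)M(\dd\lambda)$ solves \eqref{rec}. It therefore equals $p$, and Step 2 identifies $M$.
\end{proof}

\begin{corollary}\label{shape}
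The ratio $(n+1)p_{n+1}/p_n$ is non-decreasing in $n$. It is strictly increasing unless $\theta=0$ and $\Lambda=m_0\delta_0$. Moreover, the probability generating function of $L_\infty$ extends analytically to the half-plane ${\rm Re}\,z<1$.
\end{corollary}
\begin{proof}
We have $n!\,p_n=\int\lambda^ne^{-\lambda}M(\dd\lambda)$. By the Cauchy--Schwarz inequality this sequence is log-convex, and strictly so unless $M$ is a point mass. If $M$ is concentrated at $\lambda$, then \eqref{volterra} forces $\kappa(\lambda,\cdot)=0$ almost everywhere, that is, $\theta=0$ and $\tn=0$. The generating function equals $1-\int(1-e^{-\lambda(1-z)})M(\dd\lambda)$, which gives the last claim.
\end{proof}

\begin{remark}
Adding $c\,\delta_1$ to $\Lambda$, with $c>0$, restarts $L$ from $1$ at rate $c$. The stationary law of the modified chain is $\int_0^\infty ce^{-ct}P_1(L_t\in\cdot)\,\dd t$. Hence Theorem \ref{main} also gives the Laplace transform in time of the law of $L_t$ started from one block, even for $\sigma\ge\sigma_*$.
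\end{remark}

\section{Solving the recursion for models with frequent small mergers}\label{s4}
In this section we assume that
\begin{equation}\label{small}
NG_N\to\infty\quad\text{as }N\to\infty.
\end{equation}
The mutation rates are arbitrary. Since $G_N\ge\frac12(1-1/N)^N\Lambda([0,1/N])$, condition \eqref{small} holds whenever $\Lambda([0,\varepsilon])/\varepsilon\to\infty$ as $\varepsilon\downarrow0$. This covers every $\Lambda$ with $m_0>0$ and every $\beta(a,b)$-model with $a<1$. Moreover, $b_k\ge C(k-1,k)=kG_{k-2}$, so that $\sigma_*=\infty$. For these models a single term of the series in \eqref{general} suffices.

\begin{theorem}\label{single}
Assume \eqref{small}.
\begin{itemize}
\item[(i)] For every $\sigma>0$, uniformly in $x\in[0,1]$,
$$h(x)=\lim_{N\to\infty}\frac{E[e^{-\sigma Y_N/G_N};\,Y_0\le x]}{E[e^{-\sigma Y_N/G_N}]}.$$
\item[(ii)] If $\sum_{N\ge1}(NG_N)^{-2}<\infty$, then $S:=\lim_N(Y_N-E[Y_N])/G_N$ exists almost surely and has exponential moments of all orders. For every $\sigma>0$,
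\begin{equation}\label{tilt}
h(x)=\frac{E[e^{-\sigma S};\,Y_0\le x]}{E[e^{-\sigma S}]},\qquad x\in[0,1].
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
For the $\beta(2-\alpha,\alpha)$-model, $\tn(z)$ is a multiple of $((1-z)/z)^\alpha$, and part (i) with $\theta=0$ is formula \eqref{betaformula}. Part (ii) applies if $\alpha>3/2$, and to every $\Lambda$ with $m_0>0$. The law of $(Y_0,S)$ does not depend on $\sigma$, so \eqref{tilt} writes $h(x)$ as a ratio of two entire functions of $\sigma$. Kimura's formula is the case $S=(2Y_0-1)/m_0$.
\end{remark}

We need the following bounds, which hold for every $\Lambda$.
\begin{lemma}\label{Wbound}
For $k\ge0$ and $0\le r<k+3$,
$$E[W_k]\le\frac2{k+3}\quad\text{and}\quad E[e^{rW_k}]\le\Big(1-\frac r{k+3}\Big)^{-2}.$$
Moreover, $(k+1)(k+2)G_k$ is non-decreasing in $k$.
\end{lemma}
\begin{proof}
Apart from a possible atom at $0$, $W_k$ has a density proportional to $z(1-z)^k$ times the non-increasing function $\tn(z)+\theta(1-z)/z$. Hence $W_k$ is stochastically dominated by a $\beta(2,k+1)$ variable, and $E[W_k^j]\le(j+1)!/(k+3)^j$. This gives both bounds. Finally, $G_{k+1}/G_k=1-E[W_k]\ge(k+1)/(k+3)$.
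\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
{\bf (i):} Put $r=r_N:=\sigma/G_N$, so that $r=o(N)$, and $a^N:=C^N\pi(r)$. By \eqref{power} and the end of Step 1 in the previous proof, it suffices to show that the normalisation of $a^N$ converges to $p$ in $\ell^1$. We check the hypotheses of Lemma \ref{stab}.

Since $A_1+B_1=1-W_0(1-U_0)$, the case $N=1$ of \eqref{power} gives
$$s_\ell:=\frac{(C\pi(r))_\ell}{\pi_\ell(r)}=r\,G_{\ell-1}\,E\big[e^{rW_{\ell-1}(1-U_{\ell-1})}\big].$$
Furthermore,
$$\frac{(Ca^N)_n}{a^N_n}=\sum_\ell\eta_\ell\,s_\ell,\qquad\text{where}\quad\eta_\ell:=\frac{C^N(n,\ell)\,\pi_\ell(r)}{a^N_n}.$$
The weights $\eta_\ell$ sum to one. They vanish for $\ell\le N$, because $C$ is strictly upper triangular. For $\ell>N>r$, Lemma \ref{Wbound} and the monotonicity of $G_k$ give
\begin{equation}\label{sl}
\sigma\,\frac{(N+1)(N+2)}{\ell(\ell+1)}\le s_\ell\le\sigma\Big(1-\frac rN\Big)^{-2}.
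\end{equation}
The upper bound tends to $\sigma$. Hence hypothesis (1) holds for large $N$ with $\sigma'=2\sigma$.

For the lower bound in (2), note that $2^\ell\pi_\ell(r)=e^r\pi_\ell(2r)$. The first expression in \eqref{power} shows that $(C^N\pi(2r))_n\le2^{N+n}a^N_n$. Thus $\sum_\ell2^\ell\eta_\ell\le e^r2^{N+n}$. For fixed $n$ and $\varepsilon>0$ we deduce that
$$\sum_{\ell>(1+\varepsilon)N}\eta_\ell\le e^r\,2^{\,n-\varepsilon N}\longrightarrow0.$$
Together with \eqref{sl}, this yields $\liminf_N(Ca^N)_n/a_n^N\ge\sigma(1+\varepsilon)^{-2}$. Letting $\varepsilon\downarrow0$ proves (2).

{\bf (ii):} Let $\Fs_N$ be generated by $Y_0$ and $(W_k,U_k)_{k<N}$, and put $S_N:=(Y_N-E[Y_N])/G_N$. We have
$$E[Y_{N+1}\mid\Fs_N]=\frac{G_{N+1}}{G_N}\,Y_N+E[W_NU_N].$$
Hence $(S_N)$ is a martingale with increments $D_N=(Y_{N+1}-E[Y_{N+1}\mid\Fs_N])/G_{N+1}$. Since $|Y_{N+1}-Y_N|\le W_N$, Lemma \ref{Wbound} gives $|D_N|\le\varepsilon_NZ_N$, where
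$$\varepsilon_N:=\frac1{(N+3)G_{N+1}},\qquad Z_N:=2+(N+3)W_N,\qquad E[e^{Z_N/2}]\le4e.$$
The variable $Z_N$ is independent of $\Fs_N$. Fix $t\in\Rb$. The inequality $e^y\le1+y+y^2e^{|y|}$ shows that
$$E[e^{tD_N}\mid\Fs_N]\le1+ct^2\varepsilon_N^2\qquad\text{whenever }|t|\varepsilon_N\le1/4,$$
with an absolute constant $c$. This condition fails for only finitely many $N$, each $S_N$ is bounded, and $\sum_N\varepsilon_N^2<\infty$. Therefore $\sup_NE[e^{tS_N}]<\infty$ for every $t\in\Rb$. It follows that $S_N$ converges almost surely to a variable $S$ with all exponential moments, and that $e^{-\sigma S_N}\to e^{-\sigma S}$ in $L^1$. The deterministic centring cancels in the ratio in (i), and \eqref{tilt} follows.
\end{proof}

\section{Solving the recursion for models with dust}\label{s5}
In this section we assume that $\theta=0$, $m_0=0$ and
\begin{equation}\label{dust}
\int_{(0,1]}\frac{1+\log(1/y)}{y}\,\Lambda(\dd y)<\infty.
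\end{equation}
This is slightly stronger than the dust condition $\int y^{-1}\Lambda(\dd y)=\int_0^1\tn(z)\dd z<\infty$. It holds for the Eldon--Wakeley and star-shaped models and for every $\beta(a,b)$-model with $a>1$. The function
$$\gamma\mapsto\int_0^1\tn(1-v)\,v^{\gamma-1}\dd v=\int_{(0,1]}\frac{1-(1-y)^\gamma}{\gamma}\,\frac{\Lambda(\dd y)}{y^2}$$
is finite, continuous and strictly decreasing on $(0,\infty)$, with limits $\sigma_\Lambda$ and $0$. Let $\gamma$ be the point at which it equals $\sigma$. Let $V_1,V_2,\ldots$ be independent with density $\sigma^{-1}\tn(1-v)v^{\gamma-1}$ on $(0,1)$, and put $R_0:=1$ and $R_k:=(V_1\cdots V_k)^{-1}$. Define
$$u(s):=E\Big[\prod_{k=1}^\infty\big(1-e^{-s(R_k-R_{k-1})}\big)\Big],\qquad s>0.$$
This is the probability that an independent Poisson process of rate $s$ hits every interval $(R_{k-1},R_k)$.

\begin{theorem}\label{dustthm}
Under the above assumptions, $M(\dd s)$ is a positive multiple of $s^{-\gamma-1}u(s)\,\dd s$. In particular, the fixation probability is
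$$h(x)=\frac{\int_0^\infty(1-e^{-sx})\,s^{-\gamma-1}u(s)\,\dd s}{\int_0^\infty(1-e^{-s})\,s^{-\gamma-1}u(s)\,\dd s},\qquad x\in[0,1].$$
\end{theorem}
\begin{proof}
Put $m(s):=s^{-\gamma-1}u(s)$. By Theorem \ref{main}(iii) it suffices to show that $m$ is positive, solves \eqref{volterra} and satisfies $\int(1\wedge s)m(s)\dd s<\infty$.

The integral in \eqref{dust} equals $\int_0^1\tn(z)\log(1/z)\dd z$. Hence $\log(1-V_1)$ is integrable, and $\log(1-V_k)=o(k)$ almost surely. By the law of large numbers, $\liminf_kk^{-1}\log R_k>0$. Thus $R_k-R_{k-1}=R_k(1-V_k)$ grows at least exponentially. The product defining $u$ is therefore almost surely positive, and $m>0$.

Conditioning on $V_1$ gives
$$\sigma u(s)=\int_0^1\tn(1-v)\,v^{\gamma-1}\big(1-e^{-s(1/v-1)}\big)\,u(s/v)\,\dd v.$$
The substitution $\lambda=s/v$ turns this into
\begin{equation}\label{meq}
\sigma s\,m(s)=\int_s^\infty\tn(1-s/\lambda)\big(1-e^{-(\lambda-s)}\big)m(\lambda)\,\dd\lambda,
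\end{equation}
which is \eqref{volterra}.

Let $\delta:=\sigma/|\Lambda|$. Since $u\le1$, we have $\int_\delta^\infty m(s)\dd s<\infty$. To control $m$ near $0$, consider
$$J(\lambda):=\int_0^{\delta\wedge\lambda}\tn(1-s/\lambda)\big(1-e^{-(\lambda-s)}\big)\dd s.$$
For $\lambda\le\delta$ we have $J(\lambda)\le\lambda^2\int_0^1z\tn(z)\dd z=\lambda^2|\Lambda|/2\le\sigma\lambda/2$. For $\lambda>\delta$ we have $\tn(1-s/\lambda)\le\tn(1-s/\delta)$, and so $J(\lambda)\le\delta\int_0^1\tn(z)\dd z$. Integrating \eqref{meq} over $(\varepsilon,\delta)$ therefore yields
$$\frac\sigma2\int_\varepsilon^\delta s\,m(s)\,\dd s\le\delta\int_0^1\tn(z)\,\dd z\int_\delta^\infty m(\lambda)\,\dd\lambda<\infty.$$
Letting $\varepsilon\downarrow0$ completes the proof.
\end{proof}

\section{Two families with closed-form solutions}\label{s6}
In this section $\theta=0$. The first family joins the Poisson law of the Kingman model to the geometric law found in \cite[Cor.~3.3]{CM} for the Bolthausen--Sznitman model.

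\begin{proposition}[Negative binomial law]\label{nb}
Let $b,c>0$ and $\Lambda(\dd z)=c\,(1-z)^{b-1}(1+(b-1)z)\,\dd z$. Then, for every $\sigma>0$, $p_n$ is proportional to $\Gamma(n+b)(1-e^{-\sigma/c})^n/n!$, and
$$h(x)=\frac{1-\big(1+(e^{\sigma/c}-1)x\big)^{-b}}{1-e^{-b\sigma/c}}.$$
\end{proposition}
\begin{proof}
Here $\tn(z)=c(1-z)^b/z$, so that $\sigma_\Lambda=\infty$ and
$$\kappa(\lambda,s)=c\,\Big(\frac s\lambda\Big)^{b-1}\,\frac{1-e^{-(\lambda-s)}}{\lambda-s}.$$
Hence $\lambda^{b-1}e^{-t\lambda}\dd\lambda$ solves \eqref{volterra} if and only if
$$\sigma=c\int_0^\infty e^{-ty}\,\frac{1-e^{-y}}y\,\dd y=c\log(1+1/t).$$
The formulas follow from Theorem \ref{main} and two gamma integrals.
\end{proof}

For $c=(b+1)/2$ the measure $\Lambda$ has mass one. Then $b=1$ is the Bolthausen--Sznitman model, and $b\to\infty$ gives back Kimura's formula. The second family contains the $\beta(3,1)$-model discussed in \cite[Sect.~9]{CM}.

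\begin{proposition}[The $\beta(3,b)$-model]\label{b3}
Let $\Lambda$ be the $\beta(3,b)$ distribution, $b>0$, and set $a:=(b+1)(b+2)/(2\sigma)$. The block counting process is positive recurrent if and only if $a>b$, and then $p_n$ is proportional to
$$\frac{\Gamma(n+b)\,\Gamma(n+b+1)}{n!\;\Gamma(n+a+b+1)},\qquad n\in\Nb.$$
\end{proposition}
\begin{proof}
Here $\tn(z)=a\sigma(1-z)^b$, so that $\sigma_\Lambda=a\sigma/b$ and $\kappa(\lambda,s)=a\sigma s^{b-1}\lambda^{-b}(1-e^{-(\lambda-s)})$. Let $y(s):=\int_0^\infty e^{-st}t^{a-1}(1+t)^{-a-1}\dd t$. An integration by parts and a direct computation give
$$\frac{a\,y(\lambda)}\lambda=\int_0^\infty e^{-\lambda t}\Big(\frac t{1+t}\Big)^a\dd t\quad\text{and}\quad\int_s^\infty\big(1-e^{-(\lambda-s)}\big)e^{-\lambda t}\dd\lambda=\frac{e^{-st}}{t(1+t)}.$$
Together they show that $s^{b-1}y(s)\dd s$ solves \eqref{volterra}. Moreover,
$$\int_0^\infty\pi_n(s)\,s^{b-1}y(s)\,\dd s=\frac{\Gamma(n+b)}{n!}\,\frac{\Gamma(a)\,\Gamma(n+b+1)}{\Gamma(n+a+b+1)}.$$
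This is of order $n^{b-a-1}$, hence summable for $a>b$. The solution can thus be normalised, and Theorem \ref{main}(iii) applies.
\end{proof}

\section{Some further results for the general model}\label{s7}
\subsection{Multiple mergers amplify selection}
Let $\theta=0$. The derivative $h'(0+)=E[L_\infty]$ is the fixation probability of a rare fit type relative to that of a neutral one. Der, Epstein and Plotkin \cite{DEP11,DEP12} found that large families can strongly amplify selection, compared with a diffusion having the same pair coalescence rate $|\Lambda|$. Their main example is the Eldon--Wakeley model. Theorem \ref{main} shows that amplification occurs for every $\Lambda$ and every $\sigma$. For $\sigma\ge\sigma_\Lambda$ fixation is certain \cite{Fo13,G14}, so only $\sigma<\sigma_\Lambda$ needs to be considered.

\begin{theorem}\label{amplify}
Let $\theta=0$ and $\lambda_0:=2\sigma/|\Lambda|$. Then $E[\xi]\ge\lambda_0$ and
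$$E\big[L_\infty(L_\infty-1)\cdots(L_\infty-j+1)\big]\ge\frac{\lambda_0^{\,j}}{1-e^{-\lambda_0}},\qquad j\in\Nb.$$
In particular, $h'(0+)\ge K_{\lambda_0}'(0)$. Each of these inequalities is strict unless $\Lambda$ is concentrated at $0$.
\end{theorem}
\begin{proof}
For $k\ge2$ and $z\in(0,1)$,
$$\frac{1-z^k-(1-z)^k}{z(1-z)}=\sum_{i=0}^{k-2}\big(z^i+(1-z)^i\big)\le k,$$
with strict inequality for $k\ge4$. By \eqref{colsum}, $b_k\le k|\Lambda|/2$, and this is strict for $k\ge4$ unless $\tn=0$. Since $\sum_{k\ge2}k\hat\pi_k(\lambda)=\lambda$, Remark \ref{sharp} and Theorem \ref{main} give
$$\sigma=\sum_{k\ge2}b_kp_k\le\frac{|\Lambda|}2\sum_{k\ge2}kp_k=\frac{|\Lambda|}2\,E[\xi],$$
with strict inequality unless $\tn=0$.

The $j$-th factorial moment of $L_\infty$ is $E[\varphi_j(\xi)]$, where $\varphi_j(\lambda):=\lambda^j/(1-e^{-\lambda})$. The function $\varphi_1(\lambda)=\frac\lambda2+\frac\lambda2\coth\frac\lambda2$ is positive, strictly increasing and convex on $(0,\infty)$. Hence so is $\varphi_j=\lambda^{j-1}\varphi_1$. Jensen's inequality completes the proof. If $E[\xi]=\infty$, all factorial moments are infinite.
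\end{proof}

\subsection{The moments of the stationary type frequency}
Let $\theta_0,\theta_1>0$, and let $X_\infty$ follow the stationary distribution of $X$. By \cite[Cor.~2.3]{CM}, the moments $w_n:=E[(1-X_\infty)^n]$ satisfy
\begin{equation}\label{wrec}
\sigma w_{n+1}=(\sigma+\theta)w_n-\theta_1w_{n-1}+\frac1n\sum_{j=2}^n\varrho_{n,j}\,(w_n-w_{n-j+1}),\qquad n\in\Nb.
\end{equation}
Since $w_0=1$, all moments follow once $w_1$ is known. We express $w_1$ through the Fearnhead-type recursion of the finite measure
$$\Lambda^*(\dd y):=(1-y)\,\Lambda(\dd y)+y^2\,\tn(y)\,\dd y.$$
Let $h_*$ be the function $h$ of the model $(\Lambda^*,\sigma,\theta_0,\theta_1)$. It is given by Theorem \ref{main}.

\begin{proposition}\label{mean}
We have
$$w_1=\frac{\theta_1(c-1)}{\theta c-\theta_1},\qquad\text{where}\quad c:=\frac1\sigma\Big[\Big(\frac{m_0}2+\theta_0\Big)h_*'(0)+\theta_1+\int_0^1\tn(z)\,h_*(z)\,\dd z\Big]>1.$$
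\end{proposition}
\begin{proof}
Let $p^*$ be the stationary distribution for $\Lambda^*$. By \eqref{rec}, $\sigma p_n^*\ge\theta_0\sum_{k>n}p^*_k$. Thus $p^*$ has geometrically decaying tails, and $h_*$ is smooth on $[0,1]$.

Let $\omega_\Lambda$ be the first summand in \eqref{omega}, and put $\tilde\omega:=\omega_\Lambda+\dd z\,(\theta_0\delta_0+\theta_1\delta_1)(\dd u)$. The measure $\Lambda^*$ has mass $m_0$ at $0$ and tail function $(1-z)\tn(z)$, so its measure \eqref{omega} is $(1-z)\tilde\omega$. Since $h_*'=f_{p^*}$, Eqs.~\eqref{rec} and \eqref{inter} say that
$$x\mapsto\sigma h_*(x)+\int h_*'\big((1-z)x+zu\big)\,\tilde\omega(\dd z,\dd u)$$
has derivative zero. Its value at $0$ is $\sigma c$, and its value at $1$ exceeds $\sigma$. Hence $c>1$. Integrating out the mutation part of $\tilde\omega$, we see that $\phi:=c-h_*$ satisfies
\begin{equation}\label{phieq}
\sigma\phi(x)+\int\phi'\big((1-z)x+zu\big)\,\omega_\Lambda(\dd z,\dd u)+\theta_0\,\frac{\phi(x)-\phi(0)}x+\theta_1\,\frac{\phi(1)-\phi(x)}{1-x}=0.
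\end{equation}

The bracket in the jump part of $A_XF$ vanishes at $z=0$, and its derivative in $z$ equals $x(1-x)\,z\int_0^1F''((1-z)x+zu)\dd u$. Fubini's theorem therefore gives Griffiths' form \cite{G14} of the generator,
$$A_XF(x)=x(1-x)\Big[\sigma F'(x)+\int F''\big((1-z)x+zu\big)\,\omega_\Lambda(\dd z,\dd u)\Big]+\big[\theta_0(1-x)-\theta_1x\big]F'(x).$$
Choose $F$ with $F'=\phi$. By \eqref{phieq},
$$A_XF(x)=\theta_0(1-x)\phi(0)-\theta_1x\,\phi(1)=\theta_0c\,(1-x)-\theta_1(c-1)\,x.$$
The identity $E[A_XF(X_\infty)]=0$ now reads $\theta_0c\,w_1=\theta_1(c-1)(1-w_1)$, which is the claim.
\end{proof}

\end{document}
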